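\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hb}{\mathcal{H}_{b}}
\begin{document}

\title{Time-dependent conserved operators and exact quantization of the Hall resistance at finite electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two autonomous systems are studied by means of their time-dependent conserved operators: a lattice in a constant electric field, and particles in crossed electric and magnetic fields with a periodic potential. The resistance is computed from the time average of the current operator, with no energy gap and no weak-field limit. For one particle in crossed fields with $n$ flux quanta per cell, it is proved that every finite-energy wave function invariant under the conserved translations has Hall resistance exactly $nh/q^{2}$, for almost every electric field and any sufficiently weak smooth potential. For potentials of any strength and incommensurate voltages, the conductance has only rational eigenvalues in units of $q^{2}/h$. This remains true for interacting particles on all states that do not heat up. In three dimensions quantization fails: for a residual set of fields, two-band lattices realize every positive value of the conductance.
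\end{abstract}
\maketitle

\section{Introduction}

Translation symmetry is behind many exact statements about charged quantum particles. In a crystal it gives Bloch's theorem. In a uniform magnetic field it gives the magnetic translations, whose commutation rule fixes the degeneracy of the Landau levels \cite{zak}. A uniform electric field preserves these symmetries but makes the conserved operators depend on time, so that they become invariants in the sense of Lewis and Riesenfeld \cite{lewis}.

Lizarraga applied such operators to a particle in an electric field, alone or with a parallel magnetic field \cite{liz}, and to crossed fields \cite{lizcross}. Invariance of the wave function under a conserved translation gives $q{\cal E}\,\delta x\,\delta t=nh$. This becomes $R=nh/q^{2}$ when ${\cal E}\delta x$ is read as a voltage and $q/\delta t$ as a current. However, $\delta t$ is a parameter of the chosen solution, and $q/\delta t$ is not the current that the solution carries. The argument also allows neither disorder nor interactions. It is therefore natural to ask whether the invariance quantizes the ratio of the voltage to the actual current.

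The usual theory of the Hall conductance treats a gapped ground state in a vanishing field \cite{tknn,ntw,hm}. Its sharpest forms bound the corrections by every power of the field \cite{ks,bdfl,mm}. At finite field, a lattice is equivalent to a few-level system driven by several frequencies. There, quantized pumping has been derived for smooth quasi-energy bands \cite{mrh,cmc}, and nearly fractional drifts have been reported \cite{tilt}. The corresponding rigorous results concern the degree of quasi-periodic cocycles. For two driving frequencies and finitely many levels, the degree is quantized, by work of Fr\k{a}czek \cite{fr1,fr2}, Krikorian \cite{kri} and Karaliolios \cite{kar}; see also the theorem of Avila, Jitomirskaya and Sadel on analytic cocycles \cite{ajs}. These theorems do not cover a Schr\"odinger operator, in which the potential couples infinitely many Landau levels. For three frequencies, Fr\k{a}czek gave examples with non-integer degree \cite{fr1}, but their values are still integer combinations of the frequencies.

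In this work the quantization theorem is extended to infinitely many levels and unbounded Hamiltonians, and two systems are analyzed. The first is a lattice in an electric field. In two dimensions it has rational conductances, which is essentially the known finite-level result. In three dimensions we show that no quantization rule can hold for all incommensurate fields. The second system consists of $N$ particles in crossed fields, with $n$ flux quanta per cell and a periodic potential that may contain disorder and interactions.

The central result concerns the second system. Let $V_{1},V_{2}$ be the voltages across the cell, with $V_{1}/V_{2}$ irrational, and let the wave function be invariant under the conserved translations. For almost every position of the potential, the time-averaged currents are
\begin{equation}\label{hall}
\bar I_{1}=\hat\nu\,\frac{q^{2}}{h}V_{2},\qquad
\bar I_{2}=-\hat\nu\,\frac{q^{2}}{h}V_{1},
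\end{equation}
where the operator $\hat\nu$ has a basis of eigenvectors with rational eigenvalues. For one particle this holds on every state of finite kinetic energy. For interacting particles it holds on every state that does not heat up. For one particle in a weak smooth potential and almost every field, $\hat\nu=1/n$ identically, at every position of the potential. Thus $R=nh/q^{2}$ holds exactly for the actual current, in every such state and in the presence of disorder.

\section{Invariant method}\label{method}

Once the conserved translations are diagonalized, both systems reduce to
\begin{equation}\label{red}
i\frac{\partial\psi}{\partial t}=\sH(\theta+\omega t)\psi,\qquad
\sH(\theta)=\sH_{0}+w(\theta).
\end{equation}
Here $\sH_{0}$ is self-adjoint on a separable Hilbert space and $\theta\in\mathbb{T}^{d}=(\mathbb{R}/2\pi\mathbb{Z})^{d}$. The operator $w(\theta)$ is bounded, self-adjoint and continuously differentiable in norm. The components of $\omega$ are rationally independent, so the flow $\theta+\omega t$ is ergodic. We write $\langle\cdot\rangle$ for the average over $\theta$, $\|\cdot\|$ for the operator norm and $\|F\|_{p}=(\tr|F|^{p})^{1/p}$.

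The propagator $S_{t}(\theta)$ of Eq.~(\ref{red}) satisfies
\begin{equation}\label{coc}
S_{t+u}(\theta)=S_{t}(\theta+\omega u)S_{u}(\theta).
\end{equation}
For a measurable family of operators $F(\theta)$, put
\begin{equation}
(\cT_{t}F)(\theta)=S_{t}^{\dagger}(\theta)F(\theta+\omega t)S_{t}(\theta).
\end{equation}
We call $F$ an \emph{invariant} if $\cT_{t}F=F$ almost everywhere for each $t$. This says that $F(\theta+\omega t)$ is a time-dependent conserved operator, but no smoothness is required. The current will be expressed through $J=\nabla w$ and its time integral
\begin{equation}\label{Q}
Q_{T}=\int_{0}^{T}\cT_{t}J\,dt=iS_{T}^{\dagger}\nabla S_{T}.
\end{equation}

First we show that time averages exist. The $\cT_{t}$ form a unitary group on the Hilbert space ${\cal K}$ of families with $\langle\|F\|_{2}^{2}\rangle<\infty$. Hence any $F\in{\cal K}$ is the sum of its projection $\bar F$ on the invariants, finitely many terms $\cT_{u}G-G$ with $\|G\|_{2}$ bounded, and a remainder of arbitrarily small norm $\epsilon$. The middle terms have time averages $O(1/T)$. By Birkhoff's theorem applied to its Hilbert--Schmidt norm, the remainder contributes at most $\epsilon$ in the limit. Therefore
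\begin{equation}\label{erg}
\Big\|\frac1T\int_{0}^{T}\cT_{t}F\,dt-\bar F\Big\|_{2}\to0
\end{equation}
for almost every $\theta$.

An invariant family $P$ of nonzero finite-rank orthogonal projections will be called a \emph{channel}. Its rank is constant by ergodicity. Take a maximal set of mutually orthogonal channels, which is countable by separability. Let $\Hb(\theta)$ be the closed span of their ranges, and let $P_{c}$ project on its orthogonal complement. This is a version of the splitting into bound and propagating states \cite{ev}. Every invariant family $F$ of compact operators obeys
\begin{equation}\label{PcF}
P_{c}F=0,
\end{equation}
since otherwise a spectral projection of $P_{c}FF^{\dagger}P_{c}$ would be one more channel.

Suppose that $\sH_{0}\geq0$ has compact resolvent. We say that a normalized state \emph{does not heat up} if
\begin{equation}\label{cold}
\liminf_{T\to\infty}\frac1T\int_{0}^{T}\|\sH_{0}^{1/2}S_{t}\psi\|^{2}dt<\infty .
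\end{equation}
For almost every $\theta$, all such states lie in $\Hb$. Indeed, let $\Gamma$ be the spectral projection of $\sH_{0}$ on $[0,M]$, with $M$ an integer. Then
\begin{equation}
\|P_{c}\psi\|^{2}\leq\|\Gamma S_{t}P_{c}\psi\|+M^{-1/2}\|\sH_{0}^{1/2}S_{t}\psi\|.
\end{equation}
The first term on the right averages to zero, by Eqs.~(\ref{erg}) and (\ref{PcF}) applied to $P_{c}\Gamma P_{c}$ and its time average. Letting $M\to\infty$ gives $P_{c}\psi=0$.

Returning to general $\sH_{0}$, apply Eq.~(\ref{erg}) to $F=JP$ for each channel of the maximal set. Since $Q_{T}/T$ is bounded, the strong limit
\begin{equation}
\bar J=\lim_{T\to\infty}Q_{T}/T
\end{equation}
exists on $\Hb$ for almost every $\theta$. By Eq.~(\ref{PcF}), its components map $\Hb$ into itself. They are bounded self-adjoint invariants.

The next step is an averaging argument, which shows that $\bar J$ governs small shifts $\delta$ of $\theta$. Let $T\to\infty$ with $T|\delta|\leq b$ for a fixed $b$. For $\psi\in\Hb$, define
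\begin{gather*}
\Lambda_{t}=S_{t}^{\dagger}(\theta)S_{t}(\theta+\delta),\qquad
\xi_{t}=e^{-it\delta\cdot\bar J}\psi,\\
\Delta_{t}=Q_{t}-t\bar J .
\end{gather*}
Since $i\dot\Lambda_{t}=[\delta\cdot\dot Q_{t}+o(|\delta|)]\Lambda_{t}$ uniformly in $t$,
\begin{equation}\label{duh}
\Lambda_{T}^{\dagger}\xi_{T}-\psi
=i\int_{0}^{T}\Lambda_{t}^{\dagger}\,(\delta\cdot\dot\Delta_{t})\,\xi_{t}\,dt+o(1).
\end{equation}
For $t\leq T$, the vectors $\xi_{t}$ and $\bar J_{j}\xi_{t}$ stay in a compact set independent of $T$ and $\delta$. On this set $\Delta_{t}$ is $o(T)$ uniformly, because $\Delta_{t}/t$ is bounded and tends strongly to zero. Integrating by parts and using $\|\dot\Lambda_{t}\|=O(|\delta|)$, we bound the integral by $(1+b)|\delta|\,o(T)$, which tends to zero.

Write $F\simeq G$ when $F-G\to0$ in ${\cal K}$. By dominated convergence, every channel satisfies
\begin{equation}\label{shift}
S_{T}(\theta+\delta)P(\theta)\simeq S_{T}(\theta)\,e^{-iT\delta\cdot\bar J(\theta)}P(\theta).
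\end{equation}
Three choices of $\delta$ now determine $\bar J$.

The first choice is $\delta=u/T$ with $u\in\mathbb{R}^{d}$ fixed. Put $P_{\delta}=P(\cdot+\delta)$. Translations are continuous in ${\cal K}$, so $P_{\delta}\simeq P$ and
\begin{equation}
\Lambda_{T}P_{\delta}\Lambda_{T}^{\dagger}=\cT_{T}P_{\delta}\simeq P .
\end{equation}
Thus $(1-P)\Lambda_{T}P\simeq0$, and Eq.~(\ref{shift}) gives $(1-P)e^{-iu\cdot\bar J}P=0$. Hence $\bar J$ commutes with every channel.

The second choice is $\delta=\epsilon\omega$ with $\epsilon T$ fixed. By Eq.~(\ref{coc}),
\begin{equation}
S_{T}(\theta+\epsilon\omega)=S_{\epsilon}(\theta+\omega T)S_{T}(\theta)S_{\epsilon}^{\dagger}(\theta).
\end{equation}
Strong continuity gives $S_{\epsilon}P\simeq P\simeq S_{\epsilon}^{\dagger}P$. Since $P$ is invariant, it follows that $S_{T}(\theta+\epsilon\omega)P\simeq S_{T}(\theta)P$. As $\epsilon T$ is arbitrary, Eq.~(\ref{shift}) implies
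\begin{equation}\label{long}
\omega\cdot\bar J=0 .
\end{equation}

For the third choice let $d=2$. Equation (\ref{long}) then defines a bounded self-adjoint invariant $\hat\mu$ on $\Hb$ by
\begin{equation}\label{mu}
\bar J=\frac{\hat\mu}{2\pi}\,(\omega_{2},-\omega_{1}).
\end{equation}
Its eigenvalues in a channel are constant by ergodicity, and the eigenprojections are again channels. It therefore suffices to consider a channel of rank $r$ on which $\hat\mu$ is a number $\mu$. Changing the signs of $\theta$ and $\omega$ if necessary, assume $\omega_{1}>0$.

As in the renormalization of cocycles \cite{fr2,kri}, take consecutive continued-fraction convergents $p/k$ and $p'/k'$ of $\alpha=\omega_{2}/\omega_{1}$. Set
\begin{equation}
T=2\pi k/\omega_{1},\qquad \delta=\big(0,2\pi(k\alpha-p)\big),
\end{equation}
and define $T',\delta'$ in the same way. Then $\omega T=\delta$ and $\omega T'=\delta'$ on the torus. We have $|k'\alpha-p'|<|k\alpha-p|<1/k'$ and $k'p-kp'=\pm1$. Hence $T\delta'$ and $T'\delta$ are bounded, and
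\begin{equation}\label{area}
(T\delta'-T'\delta)\cdot\bar J\,P=\mp2\pi\mu P .
\end{equation}
Equation (\ref{coc}) gives two expressions for $S_{T+T'}$,
\begin{equation}\label{two}
S_{T}(\theta+\delta')S_{T'}(\theta)=S_{T'}(\theta+\delta)S_{T}(\theta).
\end{equation}
Let $k\to\infty$ with the sign in Eq.~(\ref{area}) fixed. Since $S_{T}P=P_{\delta}S_{T}P$ and $\delta\to0$, the $r\times r$ matrix $A=PS_{T}P$ satisfies $A\simeq S_{T}P$. Likewise $A'=PS_{T'}P\simeq S_{T'}P$. Multiplying Eq.~(\ref{two}) on the right by $P$ and using Eqs.~(\ref{shift}) and (\ref{area}), we obtain
\begin{equation}
AA'\simeq e^{\mp2\pi i\mu}A'A,\qquad A^{\dagger}A\simeq A'^{\dagger}A'\simeq P .
\end{equation}
Along a subsequence these limits hold at almost every $\theta$. There $|\det A|$ and $|\det A'|$ tend to one, and the determinant of the first relation gives $e^{2\pi ir\mu}=1$.

We have proved the following. \emph{For $d=2$ and almost every $\theta$, the space $\Hb$ is an orthogonal sum of channels on each of which $\hat\mu$ is a constant $\mu$. For a channel of rank $r$,}
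\begin{equation}\label{quant}
r\mu\in\mathbb{Z}.
\end{equation}

\section{Constant electric field}

In both systems of Ref.~\cite{liz}, the conservation of $\hat p_{x}-q{\cal E}t$ makes the velocity along the field grow linearly in time. No stationary current exists there. A lattice is the simplest setting in which the current stays bounded. With $D$ orbitals in each cell $\mathbf l\in\mathbb{Z}^{d}$, the Hamiltonian is
\begin{equation}
(\hat H\Psi)(\mathbf l)=\sum_{\mathbf l'}\gamma_{\mathbf l-\mathbf l'}\Psi(\mathbf l')-q(\mathbf V\cdot\mathbf l)\Psi(\mathbf l).
\end{equation}
Here $V_{j}$ is the voltage across one cell, $\gamma_{-\mathbf l}=\gamma_{\mathbf l}^{\dagger}$ and $\sum|\mathbf l|\,\|\gamma_{\mathbf l}\|<\infty$. The unitary operators
\begin{equation}
(\hat U_{j}\Psi)(\mathbf l)=e^{iqV_{j}t/\hbar}\Psi(\mathbf l-\mathbf e_{j})
\end{equation}
are conserved. The conditions $\hat U_{j}\Psi=e^{-i\theta_{j}}\Psi$ give $\Psi=e^{i(\theta+\omega t)\cdot\mathbf l}\psi(t)$, where $\psi$ obeys Eq.~(\ref{red}) with
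\begin{equation}
\omega=\frac{q\mathbf V}{\hbar},\qquad
\sH(\theta)=\frac1\hbar\sum_{\mathbf l}\gamma_{\mathbf l}e^{-i\mathbf l\cdot\theta}.
\end{equation}
The current $(iq/\hbar)[\hat H,l_{j}]$ becomes $qJ_{j}$. The identity is a channel, so Sec.~\ref{method} applies to every state.

For $d=1$, Eq.~(\ref{long}) says that the mean current vanishes. For $d=2$ and irrational $V_{1}/V_{2}$, Eq.~(\ref{hall}) holds with $\hat\nu=\hat\mu$. Since $\tr\bar J=\langle\tr\nabla\sH\rangle=0$, a nonzero eigenvalue has multiplicity less than $D$. Hence it is a fraction $a/r$ with $r\leq D-1$.

Every such fraction occurs. Take $\omega_{1}>0$ and define a loop in $U(r+1)$ by
\begin{gather*}
A(x)e_{j}=e_{j+1}\quad(j<r),\\
A(x)e_{r}=e^{iax}e_{1},\qquad A(x)e_{r+1}=e^{-iax}e_{r+1}.
\end{gather*}
Its determinant is constant, so it is contractible. Thus there is a smooth unitary $\Phi(u,x)$ equal to $1$ near $u=0$ and to $A(x)$ near $u=2\pi$. For $0\leq\theta_{1}\leq2\pi$, put
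\begin{equation}
\sH(\theta)=i\omega_{1}\big[(\partial_{u}\Phi)\Phi^{\dagger}\big](\theta_{1},\theta_{2}-\alpha\theta_{1}).
\end{equation}
This is smooth on the torus, and $S_{2\pi/\omega_{1}}(0,x)=A(x)$. Every $r$ periods, each of $e_{1},\dots,e_{r}$ is multiplied by $e^{iax}$ and a constant phase. Equations (\ref{Q}) and (\ref{mu}) then give $\mu=a/r$.

The irrationality of $V_{1}/V_{2}$ is needed. If $\mathbf k\cdot\omega=0$ for an integer vector $\mathbf k\neq0$, then $\sH=\cos(\mathbf k\cdot\theta)$ has $\bar J=-\mathbf k\sin(\mathbf k\cdot\theta)$, which takes a continuum of values.

For $d=3$, even rational independence is not enough. We show this by successive periodic approximations, in the manner of Anosov and Katok \cite{ak}. Call a \emph{model} a pair formed by a smooth rank-one projection $P(\theta)$ on $\mathbb{C}^{2}$ and a smooth real function $\lambda(\theta)$. For any $\omega$, the smooth traceless Hamiltonians that conserve $P$ are exactly those of Kato's form \cite{kato},
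\begin{equation}\label{kato}
\sH_{\omega}=i[\omega\cdot\nabla P,P]+\lambda(2P-1).
\end{equation}
An integration by parts gives the familiar expression
\begin{equation}\label{chern}
\mathbf j:=\langle\tr P\nabla\sH_{\omega}\rangle
=-i\langle\tr P[\nabla P,\omega\cdot\nabla P]\rangle
=\frac{\omega\times\bm\kappa}{2\pi},
\end{equation}
where $\bm\kappa\in\mathbb{Z}^{3}$ contains the three Chern numbers of $P$. Fix a model with $\bm\kappa\neq0$ and integers $a,b$ with $0<2a<b$. We shall multiply $\mathbf j$ by $1-2a/b$ through an arbitrarily small perturbation.

Consider frequencies $\omega=2\pi\mathbf g/T$, where $T>0$, the integer vector $\mathbf g$ is primitive, and $\mathbf g\times\bm\kappa$ is nonzero and divisible by $b$. These frequencies are dense. To see this, let $\bm\kappa_{0}$ be the primitive vector along $\bm\kappa$. The vectors of $\bm\kappa_{0}+b\mathbb{Z}^{3}$ that are not parallel to $\bm\kappa$ have dense directions and the required divisibility. The greatest common divisor of the components of such a vector is prime to $b$, so dividing by it preserves the divisibility. This is the step that has no analogue in two dimensions.

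For such an $\omega$, use a unimodular change of angles to make $\mathbf g=(1,0,0)$, and write $\theta=(2\pi t/T,y)$ with $y\in\mathbb{T}^{2}$. The evolution over one period is
\begin{equation}
M(y)=S_{T}(0,y)=e^{-i\Theta(y)\sigma(y)},
\end{equation}
where $\sigma=2P(0,y)-1$. Equation (\ref{Q}) gives $\nabla_{y}\Theta=\int_{0}^{T}\tr(P\nabla_{y}\sH_{\omega})\,dt$. Hence the two winding numbers of $\Theta$ are the $y$ components of $T\mathbf j$, and the remaining component of $\mathbf j$ is zero. By Eq.~(\ref{chern}), these winding numbers are divisible by $b$ and not both zero. Thus $\Theta$ lifts to a smooth map onto the circle $\mathbb{R}/2\pi b\mathbb{Z}$.

The $b$ arcs $[2\pi l-1,2\pi(l+a)+1]$ cover each point of this circle at most $a+1$ times. Therefore one of them has a preimage of normalized measure at most $2a/b$. Choose the lift so that this arc has $l=0$. Let $\chi(\Theta)\geq0$ be smooth, positive at $0$ and $2\pi a$, and supported within distance $1$ of these two points.

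The set where $\Theta$ lies at distance less than $2$ from these points is a proper open subset of $\mathbb{T}^{2}$, so every complex line bundle on it is trivial. On this set we can therefore choose a smooth Hermitian $\sigma_{\perp}(y)$ that anticommutes with $\sigma$ and has square $1$. Define the $SU(2)$ matrix
\begin{equation}
M'=\frac{\cos\Theta-iX}{\sqrt{1+\epsilon^{2}\chi^{2}}},\qquad
X=\sigma\sin\Theta+\epsilon\chi\sigma_{\perp}.
\end{equation}
It tends to $M$ with all derivatives as $\epsilon\downarrow0$. It commutes with
\begin{equation}
\sigma'=\begin{cases}
-X/\|X\|, & |\Theta|<2,\\
-\sigma, & 1<\Theta<2\pi a-1,\\
X/\|X\|, & |\Theta-2\pi a|<2,\\
\sigma, & \Theta\notin[-1,2\pi a+1].
\end{cases}
\end{equation}
The four expressions agree on their overlaps, so $\sigma'$ is smooth. Write $M'=e^{-i\Theta'\sigma'}$. Modulo $2\pi$, the angle $\Theta'$ is a continuous function of $\Theta$. It is within $O(\epsilon)$ of $-\Theta$ on $[0,2\pi a]$ and of $\Theta$ elsewhere. It thus makes $b-2a$ turns while $\Theta$ makes $b$.

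To realize $M'$, write $M'=Me^{-iZ}$ with $Z(y)$ small, Hermitian and traceless. Let $\beta(t)\geq0$ be smooth, supported inside $(0,T)$ and of integral one. The Hamiltonian
\begin{equation}
\sH'=\sH_{\omega}+\beta(t)S_{t}(0,y)Z(y)S_{t}^{\dagger}(0,y)
\end{equation}
is smooth on $\mathbb{T}^{3}$ and has one-period evolution $M'$. Transporting $(1+\sigma')/2$ with its propagator gives a smooth conserved projection $P'$ on $\mathbb{T}^{3}$. Hence $\sH'$ comes from a new model, and the winding numbers give $\mathbf j'=(1-2a/b)\mathbf j$. In particular $\bm\kappa'\neq0$. For any integer $k$ and small enough $\epsilon$, we have
\begin{equation}\label{step}
\begin{gathered}
\langle\|P'-P\|\rangle\leq\frac{2a}{b},\qquad
\|\sH'_{\omega}-\sH_{\omega}\|_{C^{k}}<2^{-k},\\
|\mathbf j'-(1-2a/b)\mathbf j|<2^{-k}.
\end{gathered}
\end{equation}

For two fixed models these conditions are open in $\omega$. So, given a model and $a,b,k$, a successor with $\bm\kappa'\neq0$ obeying Eq.~(\ref{step}) exists on an open dense set of frequencies. Countably many successors suffice to cover this set. Start with one model for each $\bm\kappa=(0,0,l)$, $l\geq1$, and add successors repeatedly for all $a,b,k$. The resulting family is countable. By Baire's theorem, the rationally independent $\omega$ lying in all these open sets form a residual set ${\cal G}$.

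Fix $\omega\in{\cal G}$ and $\rho>0$, and start from a model with $|\mathbf j_{0}|>\rho$. Given $e_{i}=|\mathbf j_{i}|-\rho>0$, pass to a successor with
\begin{equation}
\frac{e_{i}}{2}<\frac{2a_{i}}{b_{i}}|\mathbf j_{i}|<\frac{3e_{i}}{4},\qquad
2^{-k_{i}}<\frac{e_{i}}{8},
\end{equation}
and with $k_{i}$ strictly increasing. Then $e_{i}/8<e_{i+1}<5e_{i}/8$ and $\sum a_{i}/b_{i}<\infty$. The Hamiltonians converge with all derivatives to some $\sH$, and the projections converge in mean to a rank-one channel $P$ of $\sH$. Since $\bar J$ commutes with $P$, Birkhoff's theorem shows that it acts there as the vector $\langle\tr P\nabla\sH\rangle=\lim\mathbf j_{i}$. This vector has length $\rho$.

Consequently, \emph{for a residual set of rationally independent voltages in three dimensions, every positive number is the conductance $|\bar{\mathbf I}|/|\mathbf V|$ of an eigenstate of the mean current in some two-band lattice. Its hopping amplitudes decay faster than any power.}

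\section{Constant electromagnetic field}

Consider now $N$ particles in the plane, with a perpendicular magnetic field $B$ and an in-plane electric field $\mathbf E$. In CGS units,
\begin{equation}\label{H}
\begin{split}
\hat H={}&\sum_{a=1}^{N}\Big(\frac{\hat{\bm\pi}_{a}^{2}}{2m}-q\mathbf E\cdot\mathbf r_{a}\Big)\\
&+W(\mathbf r_{1}+\mathbf s,\dots,\mathbf r_{N}+\mathbf s),
\end{split}
\end{equation}
where $\hat{\bm\pi}=(\hat p_{x},\hat p_{y}-m\omega_{c}x)$ and $\omega_{c}=qB/mc>0$. The real potential $W$ is continuously differentiable and has periods $L_{1},L_{2}$ in the coordinates of each particle. It describes arbitrary disorder and interactions in a cell of that size, and $\mathbf s$ fixes its position. The voltages are $V_{j}=E_{j}L_{j}$, and $V_{1}/V_{2}$ is assumed irrational.

The operators $\hat{\mathbf K}=(\hat p_{x}-m\omega_{c}y,\hat p_{y})$ commute with $\hat{\bm\pi}$ and satisfy $[\hat K_{1},\hat K_{2}]=-i\hbar m\omega_{c}$. For each particle they give the conserved translations
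\begin{equation}\label{U}
\hat U_{j}=\exp\Big(-i\frac{L_{j}}{\hbar}(\hat K_{j}-qE_{j}t)\Big),
\end{equation}
of the kind used in Refs.~\cite{liz,lizcross}. We require $\hat U_{j}\Psi=\Psi$ for every particle and normalize $\Psi$ in one cell. These conditions are compatible when the cell contains an integer number $n$ of flux quanta,
\begin{equation}\label{flux}
m\omega_{c}L_{1}L_{2}=nh .
\end{equation}

Let $\mathbf v=(c/B)(E_{2},-E_{1})$ be the drift velocity and put $\hat{\bm\Pi}=\hat{\bm\pi}-m\mathbf v$. One checks that $-q\mathbf E\cdot\mathbf r=\mathbf v\cdot(\hat{\mathbf K}-\hat{\bm\pi})$. The substitution
\begin{equation}
\Psi=\exp\Big(-\frac{it}{\hbar}\sum_{a}\big(\mathbf v\cdot\hat{\mathbf K}_{a}-\tfrac12mv^{2}\big)\Big)\psi
\end{equation}
turns the invariance into the time-independent boundary conditions $e^{-iL_{j}\hat K_{j}/\hbar}\psi=\psi$. It also turns the Schr\"odinger equation into Eq.~(\ref{red}), with
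\begin{equation}
\begin{gathered}
\sH_{0}=\sum_{a}\frac{\hat{\bm\Pi}_{a}^{2}}{2m\hbar},\qquad
w=\frac{W}{\hbar},\qquad \theta_{j}=\frac{2\pi s_{j}}{L_{j}},\\
\omega_{j}=\frac{2\pi v_{j}}{L_{j}},\qquad
\omega=\frac{q}{n\hbar}(V_{2},-V_{1}).
\end{gathered}
\end{equation}
Each Landau level contains $n$ one-particle states, so $\sH_{0}$ has compact resolvent. For symmetric $W$ one may restrict to bosons or fermions.

The current across the cell is
\begin{equation}
\hat I_{j}=\frac{q}{mL_{j}}\sum_{a}\hat\pi_{a,j}.
\end{equation}
For an observable $O(t)$ in the Heisenberg picture, put ${\cal M}_{\eta}[O]=\eta\int_{0}^{\infty}e^{-\eta t}O(t)\,dt$. The mean current is defined by $\bar I_{j}\psi=\lim_{\eta\downarrow0}{\cal M}_{\eta}[\hat I_{j}]\psi$, for $\psi$ of finite kinetic energy.

Multiplication by $W$ is bounded on the space of these states, so the evolution preserves that space. Put $\hat\Pi_{\pm}=\sum_{a}(\hat\Pi_{a,1}\pm i\hat\Pi_{a,2})$ and $J_{\pm}=J_{1}/L_{1}\pm iJ_{2}/L_{2}$. The Heisenberg equation is
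\begin{equation}
\frac{d\hat\Pi_{\pm}}{dt}=\mp i\omega_{c}\hat\Pi_{\pm}-h\,\cT_{t}J_{\pm}.
\end{equation}
Hence $\hat\Pi_{\pm}(t)\psi$ grows at most linearly, and
\begin{equation}\label{abel}
(\eta\pm i\omega_{c}){\cal M}_{\eta}[\hat\Pi_{\pm}]\psi
=\eta\hat\Pi_{\pm}\psi-h{\cal M}_{\eta}[J_{\pm}]\psi .
\end{equation}
Whenever $Q_{T}\psi/T$ converges, ${\cal M}_{\eta}[J]\psi$ has the same limit. Using Eq.~(\ref{flux}), we find
\begin{equation}
\bar I_{1}=\frac{qN\omega_{1}}{2\pi}-\frac{q}{n}\bar J_{2},\qquad
\bar I_{2}=\frac{qN\omega_{2}}{2\pi}+\frac{q}{n}\bar J_{1}.
\end{equation}
By Eq.~(\ref{mu}), this is Eq.~(\ref{hall}) with
\begin{equation}\label{nu}
\hat\nu=\frac{N}{n}+\frac{\hat\mu}{n^{2}} .
\end{equation}

Therefore, \emph{for any $N$ and almost every $\mathbf s$, Eq.~(\ref{hall}) holds on the finite-energy states of $\Hb$, which include all states that do not heat up. The space $\Hb$ has an orthonormal basis of eigenvectors of $\hat\nu$, and the eigenvalues are rational and independent of $\mathbf s$.}

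For one particle the restriction to $\Hb$ can be removed. The reason is that a large cyclotron orbit averages out the potential. Let $N=1$ and $\tau=2\pi/\omega_{c}$, and subtract a constant so that $W$ has zero mean. The Hilbert space is the product of an oscillator space and $\mathbb{C}^{n}$. For a reciprocal lattice vector $\mathbf k\neq0$, the operator $e^{i\mathbf k\cdot\mathbf r}$ is a unitary matrix on $\mathbb{C}^{n}$ times an oscillator displacement ${\cal D}(z)$, with $|z|^{2}=\hbar k^{2}/2m\omega_{c}$. The free evolution rotates $z$, which leads us to
\begin{equation}
C=\int_{0}^{\tau}g(t)\,{\cal D}(ze^{i\omega_{c}t})\,dt,\qquad|g|\leq1 .
\end{equation}

Schatten bounds for such operators are known \cite{mv,ls}, and the one needed here has a short proof. Displacements compose by addition, up to a phase. Hence $CC^{\dagger}C=\int\phi(\zeta){\cal D}(\zeta)\,d^{2}\zeta$, where $|\phi|$ is at most $\tau^{3}$ times the threefold convolution of the uniform probability measure on the circle of radius $|z|$. The Fourier transform of this convolution is the cube of a Bessel function of $|z||\xi|$. It decays as $|\xi|^{-3/2}$ and is square integrable in the plane. The Plancherel formula for displacements \cite{cg} gives
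\begin{equation}\label{six}
\|C\|_{6}^{6}=\|CC^{\dagger}C\|_{2}^{2}=\pi\int|\phi|^{2}d^{2}\zeta\leq\frac{\rm const}{|z|^{2}} .
\end{equation}

For a periodic function $f$ of zero mean and $0\leq t\leq\tau$, define
\begin{equation}
C_{f}(t)=\int_{0}^{t}e^{iu\sH_{0}}f(\mathbf r+\mathbf s+\mathbf vu)e^{-iu\sH_{0}}du .
\end{equation}
Equation (\ref{six}) bounds $\|C_{f}\|_{6}$ by a constant times the sum of the moduli of the Fourier coefficients of $f$. If $f$ is only continuous, uniform approximation shows that $C_{f}$ is compact. The interaction-picture propagator $\Omega_{t}=e^{it\sH_{0}}S_{t}$ obeys $\dot\Omega_{t}=-i\dot C_{w}\Omega_{t}$, which is bounded. Integration by parts gives
\begin{align}
Q_{\tau}={}&\Omega_{\tau}^{\dagger}C_{J}(\tau)\Omega_{\tau}\nonumber\\
&-\int_{0}^{\tau}\big(\dot\Omega^{\dagger}C_{J}\Omega+\Omega^{\dagger}C_{J}\dot\Omega\big)dt,\label{Qtau}\\
\Omega_{\tau}-1={}&-iC_{w}(\tau)\Omega_{\tau}+i\int_{0}^{\tau}C_{w}\dot\Omega\,dt .\label{Om}
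\end{align}

By Eq.~(\ref{Qtau}), $Q_{\tau}(\theta)$ is compact. It is also norm continuous in $\theta$, so it is a uniform limit of families in ${\cal K}$. For any fixed $u>0$, the identity $\cT_{t}Q_{u}=Q_{t+u}-Q_{t}$ gives
\begin{equation}\label{block}
\frac{Q_{T}}{T}=\frac{1}{Tu}\int_{0}^{T}\cT_{t}Q_{u}\,dt+O(u/T).
\end{equation}
Take $u=\tau$ and apply Eq.~(\ref{erg}) to the approximating families. Then $Q_{T}/T$ converges in operator norm, for almost every $\theta$, to a compact invariant $\bar J$ on the whole space. By Eq.~(\ref{PcF}) this invariant vanishes on the complement of $\Hb$, where we set $\hat\mu=0$.

Thus, \emph{for one particle and almost every $\mathbf s$, Eq.~(\ref{hall}) holds on every state of finite kinetic energy. The operator $\hat\nu-1/n$ is compact and its spectrum is rational.}

Finally, suppose that $W$ is infinitely differentiable and that there are constants $\gamma,\kappa>0$ such that
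\begin{equation}\label{dio}
|e^{i\tau\mathbf k\cdot\omega}-1|\geq\gamma|\mathbf k|^{-\kappa},\qquad
\mathbf k\in\mathbb{Z}^{2}\setminus\{0\}.
\end{equation}
This holds for almost every $\mathbf E$, and it implies that $V_{1}/V_{2}$ is irrational. We shall bound the trace norm of $\hat\mu$ by successive averaging. Infinite iterations of a related kind have been used to construct invariants of perturbed Landau Hamiltonians \cite{am}. Here five steps suffice.

Let ${\cal S}_{p}$ denote the families that are infinitely differentiable in $\theta$ in the norm $\|\cdot\|_{p}$. By the Dyson series, all $\theta$ derivatives of $\Omega_{t}$ and $\dot\Omega_{t}$ are bounded for $t\leq\tau$. Equation (\ref{Om}) therefore gives $\Omega_{\tau}-1\in{\cal S}_{6}$. Hence $A_{1}=\Omega_{\tau}$ has, for $l=1$, the form
\begin{equation}\label{nf}
A_{l}(\theta)=1+X_{l}+Z_{l}(\theta),\qquad Z_{l}\in{\cal S}_{6/l},
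\end{equation}
with $X_{l}$ constant, $\|X_{l}\|_{6}<\infty$ and $\langle Z_{l}\rangle=0$. Given this form for some $l\leq5$, Eq.~(\ref{dio}) allows us to solve
\begin{equation}
Y_{l}(\theta+\tau\omega)-Y_{l}(\theta)=Z_{l}(\theta)
\end{equation}
by Fourier series, with $Y_{l}\in{\cal S}_{6/l}$ of zero mean. Put
\begin{equation}
A_{l+1}(\theta)=e^{-Y_{l}(\theta+\tau\omega)}A_{l}(\theta)e^{Y_{l}(\theta)} .
\end{equation}
In $A_{l+1}-1-X_{l}$ the terms of first order cancel. Each remaining term has one factor in ${\cal S}_{6/l}$ and another in ${\cal S}_{6}$. By H\"older's inequality their sum lies in ${\cal S}_{6/(l+1)}$. Absorbing its mean into $X_{l+1}$ restores Eq.~(\ref{nf}). After five steps, $A=A_{6}$ has $\nabla A\in{\cal S}_{1}$.

Let $G=e^{Y_{1}}\cdots e^{Y_{5}}$, and let $b$ bound the norms of $G$ and $G^{-1}$. Since $e^{-i\tau\sH_{0}}=-1$, for every positive integer $p$ we have
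\begin{equation}\label{iter}
S_{p\tau}(\theta)=(-1)^{p}G(\theta+p\tau\omega)A^{(p)}(\theta)G^{-1}(\theta),
\end{equation}
where $A^{(p)}=A(\theta+(p-1)\tau\omega)\cdots A(\theta)$. The left side is unitary, so $A^{(p)}$ and its inverse have norm at most $b^{2}$. By Eq.~(\ref{Q}), up to an error bounded in operator norm uniformly in $p$, the operator $Q_{p\tau}$ equals
\begin{equation}
iG\sum_{l=0}^{p-1}\big(A^{(l+1)}\big)^{-1}(\nabla A)(\theta+l\tau\omega)\,A^{(l)}G^{-1},
\end{equation}
with $A^{(0)}=1$. Divide by $p\tau$ and let $p\to\infty$. The trace norm is lower semicontinuous, so
\begin{equation}\label{trace}
\sum_{\rm channels}r|\mu|=\|\hat\mu\|_{1}
\leq\frac{2\pi b^{6}}{\tau|\omega_{2}|}\sup_{\theta}\|\partial_{1}A\|_{1}<\infty .
\end{equation}
By Eq.~(\ref{quant}), every term on the left is an integer. Only finitely many can be nonzero, and so $\hat\nu-1/n$ has finite rank, however strong the potential is.

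Now replace $W$ by $\lambda W$. As $\lambda\to0$, the family $\Omega_{\tau}-1$ and all its derivatives are $O(\lambda)$ in $\|\cdot\|_{6}$. The same then holds for each $X_{l},Z_{l},Y_{l}$ in its respective norm. The right side of Eq.~(\ref{trace}) is thus $O(\lambda)$. Once it is smaller than one, $\hat\mu$ vanishes identically.

In that case no exceptional positions remain, by a standard uniformity argument \cite{furman}. We have $\|Q_{u}\|/u\to0$ almost everywhere, and so $\langle\|Q_{u}\|\rangle/u\to0$. For fixed $u$, the time averages of the continuous function $\|Q_{u}(\theta+\omega t)\|$ converge to its mean uniformly in $\theta$. Equation (\ref{block}) then gives $\sup_{\theta}\|Q_{T}\|/T\to0$.

We arrive at the main result. \emph{Let $N=1$, let $W$ be infinitely differentiable, and let $\mathbf E$ satisfy Eq.~(\ref{dio}). There is $\lambda_{0}>0$ such that, for the potential $\lambda W$ with $|\lambda|<\lambda_{0}$ and for every $\mathbf s$, every wave function of finite kinetic energy with $\hat U_{1}\Psi=\hat U_{2}\Psi=\Psi$ is an eigenstate of the mean current, with}
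\begin{equation}\label{main}
R=\frac{V_{2}}{\bar I_{1}}=-\frac{V_{1}}{\bar I_{2}}=\frac{h}{q^{2}}\,n .
\end{equation}
For $N$ non-interacting particles the currents add, and the resistance takes the fractional value $R=(n/N)h/q^{2}$.

The one-particle results also describe normalizable wave packets on the infinite plane. Such a packet is a direct integral of joint eigenfunctions of $\hat U_{1}$ and $\hat U_{2}$. A magnetic translation, linear in the two eigenphases, maps each eigenspace to the invariant one and only shifts $\mathbf s$. The exceptional eigenphases therefore have measure zero, and Eq.~(\ref{abel}) permits dominated convergence. Every packet of finite kinetic energy has mean velocity $n\hat\nu\,\mathbf v$. Under the hypotheses on $W$ and $\mathbf E$ in Eq.~(\ref{main}), this is exactly the drift velocity.

\section*{Conclusions}

Invariance under time-dependent conserved translations quantizes the resistance defined by the actual current, provided the motion is two-dimensional and the voltages are incommensurate. For one particle in crossed fields the conductance has rational spectrum for any continuously differentiable periodic potential, at almost every position. For weak smooth potentials and almost every field, the resistance is exactly $nh/q^{2}$ in every finite-energy state. With interactions, rationality holds on all states that do not heat up. The lattice examples show that the general rule fails for commensurate voltages and in three dimensions.

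These results concern closed systems at infinite time and fixed field. The order of limits is opposite to that of linear response, so $\hat\nu$ need not agree with a ground-state Chern number, and no explanation of the observed fractional plateaus is claimed. The threshold $\lambda_{0}$ depends on the potential and on the fields, and no rate of convergence has been obtained. Three questions remain open here: whether a strong one-particle potential can produce eigenvalues other than $1/n$, whether the mean current exists for interacting states that heat up, and whether three-dimensional quantization is restored for Diophantine fields.

\end{document}
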